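\documentclass{article}
\title{AN ELEMENTARY PROOF OF THE BANASZCZYK--SZAREK LATTICE COVERING THEOREM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Banaszczyk and Szarek showed that a closed convex subset of ${\bf R}^n$ of
standard Gaussian measure at least $1/2$ meets all translates of any lattice
generated by vectors of length at most $\vartheta \simeq 1.349$, the
interquartile range of the normal law. Their argument rests on Ehrhard's
inequality. We prove the theorem, with the same sharp constant, from Fubini's
theorem and the fact that the Gaussian density on the line is even and
unimodal. No inequality of Brunn--Minkowski type, not even log-concavity, is
used.
\end{abstract}

\bigskip Let $L$ be a lattice of full rank in ${\bf R}^n$ and $V$ a convex
subset of ${\bf R}^n$. We write $\|\cdot\|$ for the euclidean norm, $B_n$ for
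its closed unit ball, and
$$\lambda_n(L) = \min\{ r>0 : L \cap rB_n \mbox{ spans } {\bf R}^n \},$$
$$\mu(L,V) = \inf\{ r>0 : L + rV = {\bf R}^n \}$$
for the last successive minimum and the covering radius. Let $\gamma_n$ be
the standard Gaussian probability measure on ${\bf R}^n$. Put
$$\psi(t) = \gamma_1([-t/2,t/2]), \qquad t \geq 0,$$
and define $\vartheta$ by $\psi(\vartheta)=1/2$. Following [2], we call a
translate of $L$ a $\vartheta$-coset if $\lambda_n(L) \leq \vartheta$.

Banaszczyk and Szarek [2] found the best bound for $\mu(L,V)/\lambda_n(L)$
under the hypothesis $\gamma_n(V) \geq 1/2$. They cut $V$ by parallel
hyperplanes, apply Ehrhard's inequality [3] to replace it by a planar convex
set, and finish by induction with the help of a lemma on central sections.
Szusterman [9] extended their result to sets of measure less than $1/2$, again
by way of Ehrhard's inequality. The same inequality enters Banaszczyk's vector
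balancing theorem [1], which implies the bound of [2] with a worse constant.
More recently, Letwin, Reis and Rothvoss [8] estimated covering radii by
Gaussian averages for a wider class of lattices, and the Koml\'os conjecture,
which motivated [2], was proved by Guo, Fang and Lu [6] (see [7] for an
elementary proof). These results are not concerned with the sharp constant
$\vartheta$.

The purpose of this note is to give a short proof, from first principles, of
the theorem of [2].

\medskip\noindent {\bf Theorem.} Let $V \subset {\bf R}^n$ be closed and
convex, with $\gamma_n(V) \geq 1/2$. Then every $\vartheta$-coset has a point
in $V$. This point can be chosen of norm at most $\vartheta\sqrt{n}$.

\medskip\noindent {\bf Corollary.} For such $V$ and every lattice $L$ one has
$\mu(L,V) \leq \vartheta^{-1}\lambda_n(L)$.

\medskip The Corollary is the Theorem applied to the translates of $r^{-1}L$,
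where $r=\vartheta^{-1}\lambda_n(L)$. The constant is optimal, as noted in
[2]: for $d>\vartheta$ the slab $|x_n| \leq \vartheta/2$ misses
$d\,{\bf Z}^n+(0,\ldots,0,d/2)$. The bound on the norm is included because it
comes for free and takes care of unbounded sets of measure exactly $1/2$.

\medskip The main step is to choose the right hypothesis for the induction.
Call a convex set $V \subset {\bf R}^n$ {\em large} if there are Borel sets
$X,Y \subset {\bf R}^n$ such that
\begin{equation}
\textstyle\frac12 (X+Y) \subset V \quad \mbox{and} \quad
\gamma_n(X)+\gamma_n(Y)>1 .
\end{equation}
Such $X$ and $Y$ are necessarily non-empty. Largeness is preserved by
orthogonal maps, and every convex Borel set of measure greater than $1/2$ is
large (take $X=Y=V$).

We denote by $|I|$ the length, possibly infinite, of an interval $I$. For
$S \subset {\bf R}^n$ and $x \in {\bf R}^{n-1}$, let
$$S_x = \{ t \in {\bf R} : (x,t) \in S \}$$
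be the one-dimensional fibre of $S$ over $x$.

\medskip\noindent {\bf Lemma.} Let $V \subset {\bf R}^n$ be a large convex set.

(i) If $n=1$, then $0 \in V$ and $|V|>\vartheta$.

(ii) If $n \geq 2$, then
$$V' = \{ x \in {\bf R}^{n-1} : 0 \in V_x \mbox{ and } |V_x|>\vartheta \}$$
is a large convex subset of ${\bf R}^{n-1}$.

\medskip\noindent {\bf Remark 1.} Ehrhard's inequality, applied to the convex
hulls of $X$ and $Y$, would show that every large set has measure greater than
$1/2$. We never need this implication. The pair $X,Y$ is carried through the
induction instead, and the measure of $V'$ is not estimated at all.

\medskip\noindent {\bf Proof of the Lemma.} Let $X,Y$ be as in (1).

(i) Since $\gamma_1(X)+\gamma_1(-Y)>1$, the sets $X$ and $-Y$ have a common
point, so $0 \in V$. To estimate $|V|$ we may assume that $V$ is bounded. Then
$X$ and $Y$ have finite diameters $a$ and $b$, and $|V| \geq (a+b)/2$. The
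density of $\gamma_1$ is even and decreases on $[0,\infty)$. Hence the
increasing function $\psi$ is concave, and an interval of length $t$ has
measure at most $\psi(t)$. Thus
$$\psi(|V|) \geq \frac{\psi(a)+\psi(b)}{2}
\geq \frac{\gamma_1(X)+\gamma_1(Y)}{2} > \frac12 = \psi(\vartheta),$$
which gives $|V|>\vartheta$.

(ii) If $x,y \in V'$ and $0<\lambda<1$, then $V_{\lambda x+(1-\lambda)y}$
contains $\lambda V_x+(1-\lambda)V_y$, an interval which contains $0$ and has
length greater than $\vartheta$. So $V'$ is convex. For $0<s<1$ consider the
Borel subsets of ${\bf R}^{n-1}$
$$X(s)=\{ x : \gamma_1(X_x)>s \}, \qquad Y(s)=\{ y : \gamma_1(Y_y)>1-s \}.$$
By Fubini's theorem,
\begin{equation}
\int_0^1 \Big( \gamma_{n-1}(X(s))+\gamma_{n-1}(Y(s)) \Big)\,ds
= \gamma_n(X)+\gamma_n(Y) > 1 .
\end{equation}
Fix an $s$ at which the integrand exceeds $1$. For any $x \in X(s)$ and
$y \in Y(s)$ we have
$$\textstyle\frac12(X_x+Y_y) \subset V_{(x+y)/2} \quad \mbox{and} \quad
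\gamma_1(X_x)+\gamma_1(Y_y) > s+(1-s)=1 .$$
This says that the interval $V_{(x+y)/2}$ is large, so $(x+y)/2 \in V'$ by
(i). Therefore $\frac12(X(s)+Y(s)) \subset V'$, and $V'$ is large.

\medskip\noindent {\bf Remark 2.} Induction on the dimension through an
orthogonal projection of the coset comes from [2], although we project along
one lattice vector and not along $n-1$ of them. Keeping only the long chords
in a given direction is also a step in Banaszczyk's construction [1]. Pairing
level sets of two functions, as in (2), is familiar from proofs of the
Pr\'ekopa--Leindler inequality (see [5]), and conditions on a sum of Gaussian
measures appear in work on Talagrand's convexity problem (see e.g.\ [4]). What
seems to be new is the observation that (1) passes from $V$ to $V'$, and so
can replace Ehrhard's inequality.

\medskip\noindent {\bf Proof of the Theorem.} We first show, by induction on
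$n$, that the conclusion holds for every large convex set $V$, closed or not.
Let $H$ be a $\vartheta$-coset. Passing to a subset of $H$, we may assume that
$H=h+{\bf Z}u_1+\cdots+{\bf Z}u_n$, where the $u_k$ are linearly independent
and $\|u_k\| \leq \vartheta$. After an orthogonal change of coordinates,
$u_n=(0,\ldots,0,d)$ with $0<d \leq \vartheta$.

An interval which contains $0$ and is longer than $\vartheta$ contains a
closed segment of length $\vartheta$ through $0$. It therefore meets every
translate of $d\,{\bf Z}$ at a point of $[-\vartheta,\vartheta]$. In view of
(i), this settles the case $n=1$.

Let $n \geq 2$, and let $H' \subset {\bf R}^{n-1}$ be obtained from $H$ by
deleting the last coordinate. The images of $u_1,\ldots,u_{n-1}$ are linearly
independent and of norm at most $\vartheta$, so $H'$ is a $\vartheta$-coset.
By (ii) and the inductive hypothesis, there is an $x \in H' \cap V'$ with
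$\|x\|^2 \leq (n-1)\vartheta^2$. Now $H_x$ is a translate of $d\,{\bf Z}$,
while the interval $V_x$ contains $0$ and is longer than $\vartheta$. Hence
they share a point $t$ with $|t| \leq \vartheta$. Then $(x,t) \in H \cap V$
and $\|(x,t)\|^2 \leq n\vartheta^2$, which completes the induction.

Finally, let $V$ be closed and convex with $\gamma_n(V) \geq 1/2$. For
$\varepsilon>0$ the open $\varepsilon$-neighbourhood of $V$ is convex and has
measure greater than $1/2$, because either $V={\bf R}^n$ or the neighbourhood
adds a non-empty open set to $V$. It is thus large, and so meets the finite
set $H \cap \vartheta\sqrt{n}\,B_n$. As $\varepsilon$ is arbitrary and $V$ is
closed, some point of this finite set lies in $V$.

\medskip\noindent {\bf Problem.} Szusterman [9] proved that
$\mu(L,V) \leq \lambda_n(L)/\psi^{-1}(p)$ for closed convex $V$ with
$\gamma_n(V)=p \in (0,1/2)$. Is there a variant of (1) which yields this bound
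in an equally elementary way?

\medskip\noindent {\bf Remark 3.} Rotation invariance served only to put the
generators in triangular form, so the proof is not confined to Gaussian
measures. Let $\nu=\nu_1 \otimes \cdots \otimes \nu_n$, where each $\nu_k$ is
a probability measure on ${\bf R}$ with a positive even density that does not
increase on $[0,\infty)$, and define $\vartheta_k$ by
$\nu_k([-\vartheta_k/2,\vartheta_k/2])=1/2$. Let $L$ be generated by
$u_1,\ldots,u_n$, where the first $k-1$ coordinates of $u_k$ vanish and the
$k$th lies in $(0,\vartheta_k]$. The argument above, with $\nu_k$ and
$\vartheta_k$ used in the $k$th coordinate, shows that a closed convex set $V$
with $\nu(V) \geq 1/2$ meets every translate of $L$ at a point of
$\prod_k [-\vartheta_k,\vartheta_k]$. This covers, for instance, products of
Cauchy distributions, which are not log-concave.

\begin{thebibliography}{9}

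\bibitem{1} W. Banaszczyk, Balancing vectors and Gaussian measures of
$n$-dimensional convex bodies, {\em Random Structures Algorithms} 12 (1998),
351--360.

\bibitem{2} W. Banaszczyk and S. J. Szarek, Lattice coverings and Gaussian
measures of $n$-dimensional convex bodies, {\em Discrete Comput. Geom.} 17
(1997), 283--286; arXiv:math/9503214.

\bibitem{3} A. Ehrhard, Sym\'etrisation dans l'espace de Gauss, {\em Math.
Scand.} 53 (1983), 281--301.

\bibitem{4} E. Ercan, Vector balancing in convex order, arXiv:2609.38228.

\bibitem{5} R. J. Gardner, The Brunn--Minkowski inequality, {\em Bull. Amer.
Math. Soc.} 39 (2002), 355--405.

\bibitem{6} S. Guo, E. X. Fang and J. Lu, Vector balancing via directional
total variation, arXiv:2609.11189.

\bibitem{7} S. R. Karingula and S. Lovett, An elementary proof of the Koml\'os
conjecture, arXiv:2609.20979.

\bibitem{8} B. Letwin, V. Reis and T. Rothvoss, Strongly log-concave measures
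and lattices, arXiv:2610.29238.

\bibitem{9} M. Szusterman, The Gaussian measure of a convex body controls its
maximal covering radius, arXiv:2405.05954.

\end{thebibliography}

\end{document}
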